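\documentclass{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\cR}{\mathcal R}
\newcommand{\Wd}{W^{\bigtriangleup}}
\newcommand{\Wn}{W^{\bigtriangledown}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{An Elementary Approach to the Doubling Method in Algebraic Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Girsch's theorems on the rationality and the functional equation of doubling zeta integrals for families of representations of classical groups. Earlier proofs depend on the admissibility of Jacquet modules over noetherian rings, which is known through type theory or the work of Fargues and Scholze. We replace this input by the Cayley--Hamilton theorem, Frobenius reciprocity and a computation with $2\times2$ matrices.
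\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ and $G$ a classical group over $F$. The doubling method of Piatetski-Shapiro and Rallis (\cite{PSR}, \cite{LR}) attaches gamma factors to the irreducible complex representations of $G$. Following work of Moss on $\GL_n$ (\cite{Moss}), Girsch extended the method in \cite{Gir} to representations over a noetherian $\mathbb Z[1/\sqrt p]$-algebra $A$. In this article we give elementary proofs of his two main theorems.

We briefly recall the setting. One embeds $G\times G$ in a larger classical group $G^\Box$, and attaches to a smooth character $\omega$ a degenerate principal series $I=I(X,\omega)$ of $G^\Box$ over $R=A[X,X^{-1}]$. For $f\in I$ and a matrix coefficient $\varphi$ of a representation of $G$, the zeta integral
$$Z(X,\varphi,f)=\int_Gf(g,1)\varphi(g)\,dg$$
is a formal Laurent series in $X$. Let $S\subseteq R$ be the set of Laurent polynomials both of whose extreme coefficients are units. In the following statements $G$ is any of the groups of \cite{Gir} (see Section \ref{sec:groups}), and $A$ need not be noetherian.

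\begin{theorem}[Rationality]\label{thm:introrat}
Let $(\pi,V)$ be an admissible, $G$-finite $A[G]$-module. There is a $Q\in S$ such that $Q\cdot Z(X,\varphi,f)\in R$ for all $\varphi\in V\otimes\widetilde V$ and $f\in I$.
\end{theorem}

\begin{theorem}[Functional equation]\label{thm:introfe}
Assume in addition that the trace map $V\otimes\widetilde V\to A$ is surjective and that $\Hom_G(V\otimes\widetilde V,A)\cong A$. Let $M_X$ be the standard intertwining operator. There is a unique $\Gamma(X,\pi,\omega)\in S^{-1}R$ such that
$$Z(X^{-1},\varphi,M_Xf)=\Gamma(X,\pi,\omega)Z(X,\varphi,f)$$
for all $\varphi\in V\otimes\widetilde V$ and $f\in I$. It is a unit of $S^{-1}R$.
\end{theorem}

The difficulty is to control \emph{both} extreme coefficients of $Q$. In \cite{Gir} and its sequel \cite{Gir2} this is done through the admissibility of the Jacquet modules of $V$. That property is a hypothesis in Theorems 5.1 and 7.1 of \cite{Gir}. To remove it one quotes either Dat's theorem \cite[Corollaire 1.6]{Dat09}, which rests on type theory, or in general the theorem of Dat, Helm, Kurinczuk and Moss \cite[Corollary 1.5]{DHKM}, which rests on the work of Fargues and Scholze. We neither assume nor use this property.

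Here is the idea of the proof. The module $I$ contains $C_c^\infty(G,R)$, and we write $\partial I$ for the quotient. Both theorems follow formally once $\partial I\otimes_GV$ is known to be killed by an element of $S$. It suffices to find two annihilating polynomials, one for each extreme coefficient. The Cayley--Hamilton theorem for a Hecke operator on $V^K$ gives one whose trailing coefficient is a unit. The same Hecke relation shows that every map $V\to\partial I\otimes_GV$ coming from a bimodule map $C_c^\infty(G,R)\to\partial I$ is killed by a polynomial whose \emph{leading} coefficient is a unit. The intertwining operator provides such a map, and since the operator is invertible, the image of this map is large enough to conclude. The argument treats the linear case together with the others. It needs no description of the orbits and stabilizers of $G\times G$, no geometric lemma and no result over $\mathbb C$.

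Several ingredients are old. The filtration of $I$ goes back to \cite{PSR} and \cite{KR}, and Proposition \ref{prop:trailing} is a shortened form of Girsch's argument. Lemma \ref{lem:CH} is the computation behind Jacquet's lemma (\cite{Cas}). The factorization of intertwining operators into operators of rank one is classical (see \cite{Wal}). Dat used intertwining operators to study integrality in \cite{Dat05}, and a general theory over noetherian rings, relying on \cite{DHKM}, is in \cite{MT}. The quasi-idempotent in Lemma \ref{lem:rankone} is of the kind studied in \cite{Dat09} and \cite{CMO}, and we handle it by the trace argument familiar from Young symmetrizers. As far as we know, the treatment of the leading coefficient in Section \ref{sec:leading} is new.

Sections \ref{sec:prelim} to \ref{sec:doubling} contain the setup. We prove rationality in Section \ref{sec:rat}, study the intertwining operator in Section \ref{sec:int}, and deduce the functional equation in Section \ref{sec:fe}. We do not revisit the normalization of the gamma factor in \cite[Section 8]{Gir}.

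\section{Notation and Preliminaries}\label{sec:prelim}

Let $\varpi$ be a uniformizer of $F$. Let $A$ be a nonzero commutative ring in which $p$ is invertible and has a fixed square root. Unadorned tensor products are over $A$, and all representations are smooth. We call $V$ admissible if $V^K$ is a finitely generated $A$-module for every compact open subgroup $K$, and $G$-finite if it is finitely generated over $A[G]$. Haar measures are normalized so that open pro-$p$ subgroups have volume in $p^{\mathbb Z}$.

By a \emph{monomial of degree $k$} we mean an element of $A^\times X^k$. Let $S_0$ (respectively $S_\infty$) be the multiplicative set of elements of $R$ whose trailing (respectively leading) coefficient is a unit, so that $S=S_0\cap S_\infty$. The ring $\cR=S^{-1}R$ embeds in both $A((X))$ and $A((X^{-1}))$. Note that
\begin{equation}\label{eq:twoends}
Q_0+X^mQ_\infty\in S\qquad\text{for }Q_0\in S_0,\ Q_\infty\in S_\infty\text{ and }m\gg0.
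\end{equation}
A function with values in $A((X))$ is \emph{integrable} if its order in $X$ is bounded below and each of its coefficients is locally constant with compact support. We integrate such functions coefficientwise. This operation is $A((X))$-linear and satisfies Fubini's theorem. The same applies to $A((X^{-1}))$.

\subsection{Induction and coinvariants}
Let $G$ be a reductive $p$-adic group, possibly disconnected, and $P'=M'N'$ a parabolic subgroup with modulus character $\delta_{P'}$. We write $\Ind$ for unnormalized and $i$ for normalized induction. We use the following basic facts (\cite[Chapters I and II]{Vig}). The functors $\Ind_{P'}^G$ and $V\mapsto V_{N'}$ are exact and commute with direct sums, and the second is left adjoint to the first. We have $(\Ind_{P'}^G\sigma)\otimes V\cong\Ind_{P'}^G(\sigma\otimes V)$. If $K$ is an open pro-$p$ subgroup, then $A[G/K]$ is projective.

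\begin{lemma}\label{lem:coinv}
For an $R[P']$-module $\tau$ there is an $R$-linear surjection $\tau\to(\Ind_{P'}^G\tau)_G$ under which $st$ and $\delta_{P'}(s)t$ have the same image for all $s\in P'$ and $t\in\tau$.
\end{lemma}
\begin{proof}
Using a right Haar measure, send $\phi\otimes t\in C_c^\infty(G,A)\otimes\tau$ to $g\mapsto\int_{P'}\phi(sg)s^{-1}t\,ds$. This map is onto $\Ind_{P'}^G\tau$, because open pro-$p$ subgroups of $P'$ have invertible volume. Now take coinvariants under right translation and use $C_c^\infty(G,A)_G=A$. The last assertion is a change of variables.
\end{proof}

For an $R[G\times G]$-module $Y$ and an $A[G]$-module $V$, let $Y\otimes_GV$ be the coinvariants of $Y\otimes V$ under the diagonal action of the first copy of $G$. The second copy makes this an $R[G]$-module. Let $G\times G$ act on $C_c^\infty(G,R)$ by $((g_1,g_2)\phi)(g)=\phi(g_2^{-1}gg_1)$. Then we have the usual natural isomorphism of $R[G]$-modules
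\begin{equation}\label{eq:unit}
C_c^\infty(G,R)\otimes_GV\cong R\otimes V,\qquad\phi\otimes v\mapsto\int_G\phi(g)\,gv\,dg.
\end{equation}

\section{Classical Groups}\label{sec:groups}

Let $D$ be a finite-dimensional division algebra over $F$ with center $E$, and $W$ a right $D$-vector space of dimension $n$. From now on $G$ is the isometry group of a form $h$ on $W$, in one of two cases.
\begin{itemize}
\item \emph{Nondegenerate case.} The algebra $D$ is $F$, a quadratic extension of $F$ or a quaternion algebra over $F$, with its standard involution $\rho$. The form $h$ is nondegenerate and $\epsilon$-hermitian, where $\epsilon=\pm1$.
\item \emph{Linear case.} Here $E=F$ and $h=0$. We put $\epsilon=1$ and let $\rho$ be the identity of $E$.
\end{itemize}

A \emph{flag} is a pair of subspaces $U\subseteq U'$ of $W$, with $U'=U^\perp$ in the nondegenerate case. By Witt's theorem $G$ is transitive on the flags of given dimensions. Choose a splitting $W=U\oplus W_0\oplus U^*$ with $U'=U\oplus W_0$, where $U^*$ is totally isotropic and orthogonal to $W_0$. The stabilizer of the flag is a parabolic subgroup $P'=M'N'$, with $M'$ the stabilizer of the splitting. Let $z$ be the central element of $M'$ that acts on the three summands by $\varpi$, $1$ and $\varpi^{-1}$.

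The next lemma is the only place where the finiteness assumptions on $V$ enter.

\begin{lemma}\label{lem:CH}
If $V$ is admissible and $G$-finite, there is a monic polynomial $q$ over $A$ such that $q(z)=0$ on $V_{N'}$.
\end{lemma}
\begin{proof}
As $P'\backslash G$ is compact, finitely many vectors generate $V$ over $P'$. They are fixed by a small principal congruence subgroup $K$, taken with respect to a basis adapted to the splitting. Such a group is pro-$p$ and satisfies $K=(K\cap N')(K\cap\overline{P'})$ and $z^{-1}(K\cap\overline{P'})z\subseteq K$, where $\overline{P'}$ is opposite to $P'$. Write $e_K$ for averaging over $K$. For $v\in V^K$ we get $e_Kzv=e_{K\cap N'}zv$, which has the same image in $V_{N'}$ as $zv$. By the Cayley--Hamilton theorem the endomorphism $e_Kz$ of $V^K$ satisfies a monic polynomial $q$. So $q(z)$ kills the image of $V^K$ in $V_{N'}$. This image generates $V_{N'}$ over $M'$, and $z$ is central in $M'$.
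\end{proof}

\section{The Doubling Method}\label{sec:doubling}

Let $W^\Box=W^+\oplus W^-$ be the sum of two copies of $W$ with the form $h\oplus(-h)$, and let $G^\Box\supseteq G\times G$ be its isometry group. Let $P=MN$ and $\overline P=M\overline N$ be the stabilizers of the diagonal $\Wd$ and the antidiagonal $\Wn$. For $s\in P$ let $\Delta(s)\in E^\times$ be the reduced norm of $s$ on $\Wd$, divided in the linear case by its reduced norm on $W^\Box/\Wd$. (In \cite{Gir} groups act on the right. Changing sides may invert $\Delta$, which is harmless because $S$ is stable under $X\mapsto X^{-1}$.)

Fix a smooth character $\omega\colon E^\times\to A^\times$. Put $\omega_X=\omega\cdot X^{\val_E}$ and $\overline\omega=\omega\circ\rho$, and define
$$I=I(X,\omega)=i_P^{G^\Box}(\omega_X\circ\Delta),\qquad\hat I=I(X^{-1},\overline\omega^{-1}).$$
Thus $f\in I$ satisfies $f(sx)=\chi(s)f(x)$ for $s\in P$, where $\chi=\delta_P^{1/2}\cdot(\omega_X\circ\Delta)$. The value $\chi(s)$ depends only on $\Delta(s)$ and is a monomial of degree $\val_E\Delta(s)$. Everything we prove for $I$ has a counterpart for $\hat I$, with $X$ and $X^{-1}$ exchanged, and we mark the corresponding objects with a hat.

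The map $x\mapsto x^{-1}\Wd$ identifies the compact space $P\backslash G^\Box$ with the space of totally isotropic subspaces $L\subseteq W^\Box$ of dimension $n$. We view elements of $I$ as sections of an equivariant line bundle on this space. The following well-known lemma gives a meaning to our integrals.

\begin{lemma}\label{lem:integrable}
The restrictions of $f\in I$ to $G\times1$ and to $\overline N$ are integrable in $A((X))$.
\end{lemma}
\begin{proof}
Let $(H,W_1,W_2)$ be $(G\times1,W^+,W^-)$ or $(\overline N,\Wn,\Wn)$. Then $H$ maps homeomorphically onto the open set of those $L$ that are transversal to $W_1$ and $W_2$. Fix bases and let $\Theta(x)$ be the reduced norm of $x^{-1}\colon\Wd\to W^\Box/W_1$, multiplied in the linear case by that of $x\colon W_2\to W^\Box/\Wd$. The continuous function $\Theta$ on $G^\Box$ is a nonzero constant on $H$, vanishes outside $PH$, and satisfies $\Theta(sx)=\Delta(s)^{-1}\Theta(x)$.

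Choose a compact set $C$ with $G^\Box=PC$, and write $x\in H$ as $sk$ with $s\in P$ and $k\in C$. Then $\Delta(s)=\Theta(k)/\Theta(1)$ is bounded, and it tends to $0$ as $x$ leaves the compact subsets of $H$. The lemma follows, since $f(x)=\chi(s)f(k)$ and $f(C)$ is finite.
\end{proof}

\subsection{The Doubling Zeta Integral}
The character $\kappa(g)=\chi(g,g)$ of $G$ is trivial in the linear case. In the nondegenerate case we have $\Nrd(g)\rho(\Nrd(g))=1$, so $\kappa=\omega\circ\Nrd=\overline\omega^{-1}\circ\Nrd$. Hence $\kappa$ has values in $A^\times$ and is the same for $I$ and $\hat I$. We let $(g_1,g_2)\in G\times G$ act on both modules by $\kappa(g_2)^{-1}$ times right translation. Then $((g_1,g_2)f)(g,1)=f(g_2^{-1}gg_1,1)$, and we obtain an $R[G]$-linear map
$$Z\colon I\otimes_GV\to V((X)),\qquad f\otimes v\mapsto\int_Gf(g,1)\,gv\,dg.$$
The doubling zeta integral is $Z(X,v\otimes\lambda,f)=\lambda(Z(f\otimes v))$, with $\lambda\in\widetilde V$ applied coefficientwise.

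The sections supported in $P(G\times1)$ form a copy of $C_c^\infty(G,R)$ in $I$. Let $\partial I$ be the quotient. By \eqref{eq:unit} we have an exact sequence
\begin{equation}\label{eq:seq}
R\otimes V\xrightarrow{\ \iota\ }I\otimes_GV\longrightarrow\partial I\otimes_GV\longrightarrow0,\qquad\text{with }Z\circ\iota=\id.
\end{equation}

\section{Rationality of the doubling zeta integral}\label{sec:rat}

From now on $V$ is admissible and $G$-finite. This section is devoted to the following result.

\begin{theorem}\label{thm:torsion}
The module $\partial I\otimes_GV$ is killed by some $Q\in S$.
\end{theorem}

By \eqref{eq:seq} such a $Q$ multiplies $I\otimes_GV$ into the image of $\iota$, so $Q\cdot Z$ has values in $R\otimes V$. This gives Theorem \ref{thm:introrat}. It also shows that $Z$ induces an isomorphism of $\cR[G]$-modules, with inverse $\iota$,
\begin{equation}\label{eq:iso}
Z\colon S^{-1}I\otimes_GV\xrightarrow{\ \sim\ }\cR\otimes V.
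\end{equation}

\subsection{A filtration of $\partial I$}

\begin{lemma}\label{lem:filtration}
The $R[G\times G]$-module $\partial I$ has a finite filtration whose graded pieces $Y$ have the following property. For either factor of $G\times G$ there is a flag, with stabilizer $P'=M'N'$ in that factor, such that $Y\cong\Ind_{P'}^G\sigma$. Here $\sigma$ is a representation of the product of $P'$ with the other factor, on which $N'$ acts trivially and $z$ acts by a monomial $\xi$ of positive degree.
\end{lemma}
\begin{proof}
Stratify $P\backslash G^\Box$ by $(a,b)=(\dim L\cap W^+,\dim L\cap W^-)$, and order the strata by increasing $a+b$. By semicontinuity the union of any initial segment is open, and the first stratum is the image of $G\times1$. Filter by supports. Each graded piece $Y$ of $\partial I$ is then the module of compactly supported sections on a stratum with $a+b>0$.

We treat the first factor, the second being symmetric. To $L$ we attach the flag formed by $U=L\cap W^+$ and the projection $U'$ of $L$ to $W^+$. We have $\dim U=a$ and $\dim W/U'=b$. In the nondegenerate case $(L\cap W^+)^\perp=L+W^-$, so indeed $U'=U^\perp$ in $W$, and $a=b$. This defines a continuous map from the stratum to $G/P'$, equivariant for the first factor and invariant under the second. Let $\sigma$ be the module of compactly supported sections on the fibre over the base point. Since $G\to G/P'$ has a continuous section, $f\mapsto(g\mapsto(gf)|_{\mathrm{fibre}})$ is an isomorphism $Y\cong\Ind_{P'}^G\sigma$.

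Every $L$ in the fibre lies between $U$ and $U'\oplus W^-$. So $L$ is fixed by each $g\in P'$ that is trivial on $U'/U$. Write $L=x^{-1}\Wd$ and $s=x(g,1)x^{-1}\in P$, so that $g$ acts on the line over $L$ by $\chi(s)$. Now $\Delta(s)$ is $\Nrd(g|U)$, divided in the linear case by $\Nrd(g|W/U')$. This does not depend on $L$. It equals $1$ for $g\in N'$ and a positive power of $\varpi$ for $g=z$.
\end{proof}

\subsection{The trailing coefficient}

\begin{proposition}\label{prop:trailing}
The module $\partial I\otimes_GV$ is killed by an element of $S_0$. Symmetrically, $\partial\hat I\otimes_GV$ is killed by an element of $S_\infty$.
\end{proposition}
\begin{proof}
By right exactness it suffices to treat $Y\otimes_GV$ for each graded piece $Y$. Apply Lemma \ref{lem:filtration} to the first factor, and Lemma \ref{lem:coinv} to $\tau=\sigma\otimes V$. We find that $Y\otimes_GV$ is a quotient of $\sigma\otimes V_{N'}$ in which $t\otimes zv=\delta_{P'}(z)\xi^{-1}\,t\otimes v$ for all $t$ and $v$. With $q$ as in Lemma \ref{lem:CH}, it is therefore killed by $q(\delta_{P'}(z)\xi^{-1})\in S_0$.
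\end{proof}

\begin{remark}
Suppose that the modules $V_{N'}$ are admissible, as is assumed in \cite[Theorem 5.1]{Gir}. Then $z^{-1}$ also satisfies a monic polynomial on $V_{N'}$, and the same lines give an annihilator of $\partial I\otimes_GV$ in $S_\infty$. By \eqref{eq:twoends} that theorem is already proved at this point. The next subsection and Steps 2 to 4 of Lemma \ref{lem:rankone} serve to avoid this assumption.
\end{remark}

\subsection{The leading coefficient}\label{sec:leading}
We now use the second factor of $G\times G$. By Frobenius reciprocity, every map from $V$ into one of the induced modules of Lemma \ref{lem:filtration} is killed by $q(\xi)\in S_\infty$. As $-\otimes_GV$ is not exact, we apply this observation to a resolution of $V$.

\begin{proposition}\label{prop:leading}
Let $\mu\colon C_c^\infty(G,R)\to\partial I$ be $R[G\times G]$-linear. Then the induced map $R\otimes V\to\partial I\otimes_GV$ is killed by an element of $S_\infty$.
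\end{proposition}
\begin{proof}
Choose a resolution $V_\bullet\to V$ by direct sums of modules $A[G/K]$, with $K$ open and pro-$p$. For an $R[G\times G]$-module $Y$, let $\mathcal F(Y)$ be the $R$-module of homotopy classes of $G$-equivariant chain maps $V_\bullet\to Y\otimes_GV_\bullet$. This is $H^0$ of the complex $\Hom_G(V_\bullet,Y\otimes_GV_\bullet)$. That complex is an exact functor of $Y$, because the $V_i$ are projective and $Y\otimes_GA[G/K]\cong Y^{K\times1}$. Hence $\mathcal F$ takes short exact sequences to sequences that are exact in the middle.

Let $Y=\Ind_{P'}^G\sigma$ be a graded piece of $\partial I$, with $P'$ in the second factor. Then $Y\otimes_GV_\bullet=\Ind_{P'}^G(\sigma\otimes_GV_\bullet)$. By Frobenius reciprocity, $\mathcal F(Y)$ consists of the homotopy classes of $M'$-equivariant chain maps
$$\psi\colon(V_\bullet)_{N'}\to\sigma\otimes_GV_\bullet.$$
The Jacquet functor is exact and has an exact right adjoint, so $(V_\bullet)_{N'}$ is a projective resolution of $V_{N'}$. Its endomorphism $q(z)$ induces zero on $V_{N'}$ by Lemma \ref{lem:CH}, and is therefore null-homotopic. Since $q(\xi)\psi=\psi\circ q(z)$, the element $q(\xi)\in S_\infty$ kills $\mathcal F(Y)$.

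The product $Q_\infty$ of these elements over all graded pieces kills $\mathcal F(\partial I)$. By \eqref{eq:unit}, $\mu$ defines a chain map $V_\bullet\to\partial I\otimes_GV_\bullet$. Its multiple by $Q_\infty$ is null-homotopic, so on $H_0$ it induces the zero map $V\to\partial I\otimes_GV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Theorem \ref{thm:int} below, whose proof is independent of this section, provides an intertwining map $\hat I\to I$ whose cokernel is killed by an element of $S$. Consider
$$R\otimes V\xrightarrow{\ \hat\iota\ }\hat I\otimes_GV\longrightarrow I\otimes_GV\longrightarrow\partial I\otimes_GV.$$
The cokernel of each arrow is killed by an element of $S_\infty$; for the first arrow this is Proposition \ref{prop:trailing}. So the same holds for the cokernel of the composite. By Proposition \ref{prop:leading} it also holds for the image of the composite. Hence $\partial I\otimes_GV$ is killed by an element of $S_\infty$. We conclude by Proposition \ref{prop:trailing} and \eqref{eq:twoends}.
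\end{proof}

\section{Intertwining operator}\label{sec:int}

The involution $w_0=(1,-1)\in G\times G$ exchanges $\Wd$ and $\Wn$. For $f\in I$, Lemma \ref{lem:integrable} allows us to put
$$M_Xf(g)=\int_{\overline N}f(uw_0g)\,du\in A((X)).$$
This is the operator of \cite{Gir}, as noted at the end of Section 6 there. The same formula, read in $A((X^{-1}))$, defines an operator $\hat M_X$ on $\hat I$.

\begin{theorem}\label{thm:int}
There are $Q_1,Q_2\in S$ such that $Q_1M_X$ and $Q_2\hat M_X$ are $R[G^\Box]$-linear maps $I\to\hat I$ and $\hat I\to I$, whose composite $I\to I$ is multiplication by an element of $S$.
\end{theorem}

\subsection{Rank one}
Let $H$ be either $\GL_2(D)$, with $\mathfrak n=D$, or the isometry group of an $\epsilon$-hermitian hyperbolic plane, with $\mathfrak n=\{x\in D\mid\rho(x)=-\epsilon x\}$. Assume that $\mathfrak n\ne0$. For $x\in\mathfrak n$ the group $H$ contains
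$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad w=\begin{pmatrix}0&1\\\epsilon&0\end{pmatrix},\quad t(x)=\begin{pmatrix}x&0\\0&-\epsilon x^{-1}\end{pmatrix}\ \ (x\neq0).$$
Let $B$ and $\overline B$ be the upper and lower triangular subgroups, and $\nu$ the valuation of $D$ with $\nu(\varpi)=1$. Let $\alpha$ be a smooth character of the diagonal subgroup whose values are monomials. Suppose that $\alpha(t(x))$ has degree $k\nu(x)$ for a constant $k>0$. Put $\beta=\alpha\delta_B^{-1}$. For $f\in\Ind_B^H\alpha$ and $f'\in\Ind_{\overline B}^H\beta$ consider
$$jf(g)=\int_{\mathfrak n}f(\bar u(y)g)\,dy\in A((X)),\qquad j'f'(g)=\int_{\mathfrak n}f'(u(x)g)\,dx\in A((X^{-1})).$$

\begin{lemma}\label{lem:rankone}
There are monomials $\eta,\eta'$ of degrees $k,-k$ such that $(1-\eta)j$ maps $\Ind_B^H\alpha$ to $\Ind_{\overline B}^H\beta$, and $(1-\eta')j'$ maps $\Ind_{\overline B}^H\beta$ to $\Ind_B^H\alpha$. Their composite on $\Ind_B^H\alpha$ is multiplication by an element of $S$.
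\end{lemma}
\begin{proof}
\emph{Step 1: rationality.} For nonzero $x,y\in\mathfrak n$ we have
\begin{equation}\label{eq:bruhat}
\bar u(y)=u(y^{-1})\,t(-y^{-1})\,w\,u(y^{-1}),\qquad u(x)=\bar u(x^{-1})\,t(x)\,w\,\bar u(x^{-1}).
\end{equation}
So outside a compact set the two integrands are $\alpha(t(-y^{-1}))f(wg)$ and $\beta(t(x))f'(wg)$. Scaling the variable by $\varpi^{-1}$ multiplies $\alpha(t(-y^{-1}))\,dy$ by a monomial $\eta$ of degree $k$, and $\beta(t(x))\,dx$ by a monomial $\eta'$ of degree $-k$. The tails of the integrals are thus geometric series with these ratios. The transformation laws under $\overline B$ and $B$ follow by changing variables. We extend $j$ and $j'$ by $\cR$-linearity.

\emph{Step 2: $j'j$ is a scalar.} The form $\ell(f)=j'jf(1)$ satisfies $\ell(bf)=\alpha(b)\ell(f)$ for $b\in B$. By the Bruhat decomposition, $f\mapsto f(wu(\cdot))$ identifies $\{f\mid f(1)=0\}$ with $C_c^\infty(\mathfrak n,R)$. There $\ell$ is translation invariant, hence a multiple of $\int f(wu(x))\,dx$. But $\diag(\varpi,\varpi^{-1})$ multiplies this integral by a monomial of degree $-k$, and $\ell$ by one of degree $k$. Their difference lies in $S$, so the multiple is zero. Thus $\ell(f)=cf(1)$ for some $c\in\cR$, and $j'j=c$ by equivariance.

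\emph{Step 3: the extreme coefficients.} Let $H_0\subseteq H$ be the pro-$p$ group of integral matrices that are upper unipotent modulo the maximal ideal. It has the Iwahori factorization $H_0=T_0U_0\overline U_0$, with $T_0$ diagonal, $U_0=\{u(x)\mid\nu(x)\ge0\}$ and $\overline U_0=\{\bar u(y)\mid\nu(y)>0\}$. Let $f$ be supported on $BH_0=B\overline U_0$ and equal to $1$ on $\overline U_0$. Then $c=\int jf(u(x))\,dx$. The region $\nu(x)\ge0$ contributes
$$c_0=\int_{U_0}\int_{\overline U_0}f(\bar uu)\,d\bar u\,du\in A.$$
For $\nu(x)<0$ we have $jf(u(x))=\beta(t(x))\,jf(w)$ by \eqref{eq:bruhat}, because $f$ is fixed by $\overline U_0$. To compute $jf(w)$ we use $\bar u(y)w=u(y^{-1})\,t(-\epsilon y^{-1})\,\bar u(\epsilon y^{-1})$. Altogether,
$$c=c_0+c_+c_-,\qquad c_+=\int_{\nu(y)<0}\alpha(t(-\epsilon y^{-1}))\,dy,\qquad c_-=\int_{\nu(x)<0}\beta(t(x))\,dx.$$
Now $(1-\eta)c_+$ and $(1-\eta')c_-$ are the same integrals taken over $-1\le\nu<0$. The first involves only $X,\dots,X^k$ and the second only $X^{-k},\dots,X^{-1}$, so their product involves only $X^i$ with $|i|<k$. Hence $(1-\eta)(1-\eta')c$ is the sum of $-c_0\eta$, $-c_0\eta'$ and terms of intermediate degree. It lies in $S$ if $c_0$ is a unit.

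\emph{Step 4: $c_0$ is a unit.} Give $H_0$ volume one and let $e=f|_{H_0}$, so that $e(tu\bar u)=\alpha(t)\in A^\times$. The convolution $e*e$ transforms like $e$ under $T_0U_0$ on the left and under $\overline U_0$ on the right. So $e*e=c_1e$, where $c_1=\int e(g^{-1})e(g)\,dg$. For $g=tu\bar u$ the integrand is $e(\bar u^{-1}u^{-1})$, whence $c_1\in p^{\mathbb Z}c_0$. The function $e$ factors through a finite quotient of $H_0$. Convolution by $e$ on the functions on this quotient has trace $e(1)=1$. Modulo a maximal ideal containing $c_0$, it would be a matrix over a field with square zero and trace one. This is impossible, so $c_0\in A^\times$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:int}}
Let $\overline I=i_{\overline P}^{G^\Box}(\omega_X\circ\Delta)$. Since $\Delta(w_0mw_0)=\rho(\Delta(m))^{-1}$ for $m\in M$, left translation by $w_0$ identifies $\hat I$ with $\overline I$. Under this identification $M_X$ and $\hat M_X$ become
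$$Jf(g)=\int_{\overline N}f(ug)\,du\quad(f\in I),\qquad J'f'(g)=\int_Nf'(ug)\,du\quad(f'\in\overline I).$$
These commute with right translation. A change of variables shows that $Jf$ and $J'f'$ obey the transformation laws of $\overline I$ and $I$ respectively.

Choose bases of $\Wd$ and $\Wn$, dual to each other in the nondegenerate case. Let $T\subseteq B_M$ be the diagonal and the upper triangular subgroup of $M$, and let $\theta$ be the character $\delta_{B_M}^{-1/2}\cdot(\omega_X\circ\Delta)$ of $T$. Join $B_0=B_MN$ to $B_r=B_M\overline N$ by a minimal gallery $B_0,\dots,B_r$ of minimal parabolic subgroups containing $T$. Then $I\subseteq i_{B_0}^{G^\Box}\theta$ and $\overline I\subseteq i_{B_r}^{G^\Box}\theta$. The passage from $B_{i-1}$ to $B_i$ replaces one root subgroup $N_i$ by its opposite $\overline N_i$, and $N=N_1\times\dots\times N_r$.

The groups $N_i$ and $\overline N_i$ are $u(\mathfrak n)$ and $\bar u(\mathfrak n)$ in a subgroup $H_i\subseteq G^\Box$ of the kind considered above. It acts on the plane spanned by one basis vector of $\Wd$ and one of $\Wn$. If these pair nontrivially, $H_i$ is the isometry group of the plane and $\val_E\Delta(t(x))=\val_E\Nrd(x)$. Otherwise $H_i=\GL_2(D)$, acting also on the dual plane in the nondegenerate case, and $\val_E\Delta(t(x))=2\val_E\Nrd(x)$.

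So we may apply Lemma \ref{lem:rankone}, with $\alpha=\delta_{B_{i-1}}^{1/2}\theta$, to the restrictions of our functions to the cosets $H_ig$. Let $j_i$ and $j_i'$ denote integration over $\overline N_i$ and $N_i$. We obtain maps
$$i_{B_{i-1}}^{G^\Box}\theta\xrightarrow{\ (1-\eta_i)j_i\ }i_{B_i}^{G^\Box}\theta\xrightarrow{\ (1-\eta_i')j_i'\ }i_{B_{i-1}}^{G^\Box}\theta$$
whose composite is multiplication by an element of $S$. By Lemma \ref{lem:integrable} and Fubini's theorem, $J=j_r\cdots j_1$ on $I$ and $J'=j_1'\cdots j_r'$ on $\overline I$. The theorem follows with $Q_1=\prod_i(1-\eta_i)$ and $Q_2=\prod_i(1-\eta_i')$.\qed

\section{Functional Equation}\label{sec:fe}

We first prove a functional equation that needs no further hypothesis on $V$.

\begin{theorem}\label{thm:fe}
Let $V$ be admissible and $G$-finite. There is a unique automorphism $\Gamma$ of the $\cR[G]$-module $\cR\otimes V$ such that
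$$\hat Z(M_Xf\otimes v)=\Gamma\bigl(Z(f\otimes v)\bigr)$$
for all $f\in I$ and $v\in V$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:int} and its counterpart for $\hat I$, the map $M_X\colon S^{-1}I\to S^{-1}\hat I$ is an isomorphism. By \eqref{eq:iso} so are $Z$ and $\hat Z$. Hence $\Gamma=\hat Z\circ(M_X\otimes\id)\circ Z^{-1}$ is the unique solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introfe}]
Let $\Phi$ be the trace map and choose $\varphi_0\in V\otimes\widetilde V$ with $\Phi(\varphi_0)=1$. If we write $\Phi$ as a multiple of a generator of $\Hom_G(V\otimes\widetilde V,A)$, evaluation at $\varphi_0$ shows that the factor is a unit. So every $G$-invariant form $\Psi\colon V\otimes\widetilde V\to A$ equals $\Psi(\varphi_0)\Phi$. By taking coefficients, the same holds for forms with values in $\cR\subseteq A((X))$.

Apply this to $\Psi(v\otimes\lambda)=\lambda(\Gamma v)$ and put $\Gamma(X,\pi,\omega)=\Psi(\varphi_0)\in\cR$. We get $\lambda\circ\Gamma=\Gamma(X,\pi,\omega)\lambda$ on $\cR\otimes V$ for every $\lambda\in\widetilde V$. Applying $\lambda$ to the identity of Theorem \ref{thm:fe} now gives
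$$Z(X^{-1},v\otimes\lambda,M_Xf)=\Gamma(X,\pi,\omega)Z(X,v\otimes\lambda,f).$$
The same argument for $\Gamma^{-1}$ produces an inverse of $\Gamma(X,\pi,\omega)$. Finally, let $f\in C_c^\infty(G,R)\subseteq I$ be the characteristic function of a small open pro-$p$ subgroup divided by its volume. Then $Z(X,\varphi_0,f)=1$, which proves uniqueness.
\end{proof}

\end{document}
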